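\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\NSOP}{\mathrm{NSOP}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sc}{\mathbf{S}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Aut}{Aut}

\title{On the properties $\SOP_r$ for non-integer $r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mutchnik extended Shelah's properties $\NSOP_n$ to real parameters and asked whether this produces new levels. We show that all real levels are distinct in two settings. For every real $\rho>3$ there is a hereditary class, in a countable binary language, that is $\NSOP_r$ exactly when $r\geq\rho$. Thus Mutchnik's invariant $\mathfrak{o}(\HH)$ takes every real value greater than $3$. For every real $\rho>3$ there is also a countable theory with an atomic model whose complete formulas are all $\NSOP_r$ exactly when $r\geq\rho$. Both constructions use infinitely many types of pairs. For arbitrary first-order formulas, and for finite relational languages, the question remains open. We prove that the invariant behind our first construction cannot settle the first-order question.
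\end{abstract}
\maketitle

\section{Introduction}

Our subject is the part of the strong order property hierarchy that lies between the integers. The integer levels come from Shelah \cite{She}.

\begin{definition}
Let $n\geq 3$. A formula $R(x,y)$ has $\SOP_n$ if it has an infinite \emph{chain}, meaning tuples $(a_i)_{i<\omega}$ with $R(a_i,a_j)$ for all $i<j$, and has no directed $n$-cycle. A theory is $\NSOP_n$ if none of its formulas has $\SOP_n$.
\end{definition}

The bottom of the hierarchy is now well understood. Džamonja and Shelah \cite{DS} added the levels $\SOP_1$ and $\SOP_2$, and Kaplan and Ramsey \cite{KR} developed Kim-independence in $\NSOP_1$ theories. Mutchnik \cite{M2} proved $\SOP_1=\SOP_2$, and Chernikov \cite{Ch} proved $\SOP_2=\SOP_3$. Higher up, Mutchnik \cite{Mexp} introduced a sequence of independence relations. He showed that symmetry or transitivity of the $n$th one implies $\NSOP_{2^{n+1}+1}$, and that this bound is attained.

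That work locates its independence relations on a scale of integers. Mutchnik later observed that the scale itself can be refined \cite{Mapp}. Let $\TT=\mathbb{R}/\ZZ$, and let $\delta(\theta,\psi)\in[0,1)$ be the representative of $\psi-\theta$. For real $r>2$, let $\Sc_r$ be the digraph on $\TT$ in which $\theta\to\psi$ when $0<\delta(\theta,\psi)\leq 1/r$.

\begin{definition}[\cite{Mapp}]
A formula $R(x,y)$ has $\SOP_r$ if it has an infinite chain, but in no model are there $(a_\theta)_{\theta\in\TT}$ with $R(a_\theta,a_\psi)$ for all edges $\theta\to\psi$ of $\Sc_r$. Otherwise $R$ is $\NSOP_r$. A theory is $\NSOP_r$ if all its formulas are.
\end{definition}

For theories and integers $r\geq3$ this agrees with Shelah's definition. Mutchnik asked whether any non-integer $r$ gives a new class of theories \cite{Mapp,Mreal}. He also defined $\SOP_r$ for a hereditary class $\HH$ of finite structures (Definition \ref{hered}), and let $\mathfrak{o}(\HH)$ be the supremum of the $r$ for which $\HH$ has $\SOP_r$. He proved that $\mathfrak{o}(\HH)$ is an integer when $\HH$ is given by finitely many forbidden weak substructures, and conjectured that it is not an integer in general. His evidence concerns \emph{helix maps}, the covering maps, implicit in \cite{She} and \cite{Mal}, through which $\NSOP_n$ acts on finite configurations. Using an invariant called cyclic indecomposability, he showed that the special \emph{interval} helix maps cannot prove integrality.

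We show that, when countably many relation symbols are allowed, every real level occurs.

\begin{theorem}\label{A}
For every real $\rho>3$ there is a hereditary class $\HH$ with joint embedding, in a countable language of binary relations, such that $\HH$ is $\NSOP_r$ if and only if $r\geq\rho$. In particular $\mathfrak{o}(\HH)=\rho$.
\end{theorem}

The proof handles arbitrary helix maps, and it separates every two real levels. A different construction gives the separation in the presence of amalgamation, and hence for the isolated types of a first-order theory. Recall that a formula is \emph{complete} if it isolates a type over $\emptyset$.

\begin{theorem}\label{B}
For every real $\rho>3$ there is a countable complete theory with an atomic model such that every complete formula is $\NSOP_\rho$, while one complete formula $R(x,y)$, with $|x|=|y|=1$, has $\SOP_r$ for all $3\leq r<\rho$.
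\end{theorem}

Since the theory has an atomic model, the isolated types are dense in each of its type spaces.

These theorems do not answer Mutchnik's question for arbitrary formulas. Nor do they answer it for hereditary classes of digraphs, which is the form to which he reduces the combinatorial question in \cite{Mapp}. Both examples have infinitely many types of pairs, so a sequence need not have a subsequence on which the type of a pair is constant. Our last theorem shows that this makes a real difference. The class in Theorem \ref{A} omits every cyclically indecomposable digraph, and no first-order example can do so.

\begin{theorem}\label{C}
For each $\ell\geq4$ there is a finite digraph $\Gamma_\ell$ with no directed cycles of length less than $\ell$ that is $\rho$-indecomposable for every $\rho>2$. If $T$ is $\NSOP_n$ and $n\leq\ell$, then every formula of $T$ with an infinite chain realizes $\Gamma_\ell$.
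\end{theorem}

Section 2 sets up indecomposability and the operation that bends a chain into a circle. Sections 3 and 4 prove Theorems \ref{A} and \ref{B}. Section 5 proves Theorem \ref{C} and states what remains open.

\section{Definitions and basic properties}

A digraph is a set with a binary relation $\to$. It is \emph{oriented} if it has no loops and no $2$-cycles. A relation $R$ \emph{realizes} a digraph $G$ if there is a homomorphism from $G$ to $R$. Linear orders are regarded as oriented graphs. For $N,k\geq1$, the \emph{$(N,k)$-cycle} $C_{N,k}$ has vertex set $\ZZ/N$ and edges $i\to i+j$ for $1\leq j\leq k$. If $N/k\geq r$, then $i\mapsto i/N$ is a homomorphism $C_{N,k}\to\Sc_r$. We write $C_N$ for $C_{N,1}$.

A \emph{hereditary class} is a class of finite relational structures closed under isomorphism and substructure. An infinite structure is said to lie in the class if all its finite substructures do. For tuples, $\equiv$ means isomorphism as enumerated structures.

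\begin{definition}[\cite{Mapp}]\label{hered}
A hereditary class $\HH$ has $\SOP_r$ if there is $AB\in\HH$ such that
\begin{enumerate}
\item some $(A_i)_{i<\omega}$ in $\HH$ has $A_iA_j\equiv AB$ for all $i<j$, and
\item no $(A_\theta)_{\theta\in\TT}$ in $\HH$ has $A_\theta A_\psi\equiv AB$ for all edges $\theta\to\psi$ of $\Sc_r$.
\end{enumerate}
Otherwise $\HH$ is $\NSOP_r$.
\end{definition}

If $r\geq\rho$, every edge of $\Sc_r$ is an edge of $\Sc_\rho$, so $\NSOP_\rho$ implies $\NSOP_r$.

Fix a real $\rho>2$. The next definition is a real-valued form of Mutchnik's cyclic indecomposability \cite{Mapp}.

\begin{definition}
A \emph{winding map} on a digraph $G$ is a map $\alpha:G\to\TT$ with $\delta(\alpha(u),\alpha(v))\leq1/\rho$ for every edge $u\to v$. A finite strongly connected digraph with at least one edge is \emph{$\rho$-indecomposable} if all its winding maps are constant.
\end{definition}

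Given a winding map $\alpha$, write $\delta(u,v)$ for $\delta(\alpha(u),\alpha(v))$. If $u\to v$, $v\to w$ and $u\to w$, then
\begin{equation}\label{add}
\delta(u,w)=\delta(u,v)+\delta(v,w),
\end{equation}
because the two sides are congruent modulo $1$ and both lie in $[0,1)$.

\begin{lemma}\label{cycle}
If $N/k<\rho$, then $C_{N,k}$ is $\rho$-indecomposable.
\end{lemma}

\begin{proof}
Let $\alpha$ be a winding map, and let $w=\sum_i\delta(i,i+1)$, a non-negative integer. By (\ref{add}), $\delta(i,i+k)=\sum_{j<k}\delta(i+j,i+j+1)$. Summing over $i$ gives $kw\leq N/\rho<k$. So $w=0$ and $\alpha$ is constant.
\end{proof}

Indecomposability survives a small error.

\begin{lemma}\label{robust}
Let $S$ be $\rho$-indecomposable. There is $\varepsilon\in(0,1/4)$ with the following property. Suppose $\alpha:S\to\TT$, and $\Delta$ assigns to each edge $u\to v$ a real number in $[-\varepsilon,1/\rho+\varepsilon]$ congruent to $\alpha(v)-\alpha(u)$. Then $\Delta$ sums to $0$ along every closed walk in $S$.
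\end{lemma}

\begin{proof}
Otherwise take counterexamples $(\alpha_m,\Delta_m)$ with $\varepsilon_m\to0$. Closed walks decompose into directed cycles, and $S$ has finitely many of these. So we may assume that one directed cycle has nonzero $\Delta_m$-sum for all $m$, and that $(\alpha_m,\Delta_m)$ converges to some $(\alpha,\Delta)$. The sums are integers, so the $\Delta$-sum along that cycle is nonzero. But $\Delta$ takes values in $[0,1/\rho]$, so $\alpha$ is a non-constant winding map.
\end{proof}

We now describe how to bend a chain.

\begin{definition}
In a binary language, a \emph{pattern} $\Pi$ consists of finite sets $D,Z$ and a structure on $D\sqcup(Z\times\{0,1\})$ whose halves $D\cup(Z\times\{0\})$ and $D\cup(Z\times\{1\})$ are isomorphic by the obvious map.

For an oriented graph $K$, let $\Pi[K]$ be the following structure on $D\sqcup(Z\times K)$. Each $D\cup(Z\times\{k\})$ is a copy of the half. For each edge $k\to k'$, the set $D\cup(Z\times\{k,k'\})$ is a copy of $\Pi$, with $k,k'$ in the roles of $0,1$. No other relations hold. The sets $Z\times\{k\}$ are the \emph{sheets}.
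\end{definition}

Thus $\Pi[\omega]$ is a chain, and $\Pi[\Sc_\rho]$ is the circle obtained from it by adding no unnecessary relations.

Let $\Pi$ be a pattern of digraphs. An edge $(z,k)\to(z',k')$ of $\Pi[K]$ is \emph{level} if $k=k'$, \emph{ascending} if $k\to k'$, and \emph{descending} if $k'\to k$. A closed walk is \emph{monotone} if it avoids $D$, has a step that is not level, and either has no descending steps or has no ascending steps. The following lifting property underlies the helix maps of \cite{Mapp}.

\begin{lemma}\label{lift}
Let $J\subseteq\omega$ be infinite, and let $(v_t)$ be a closed walk in $\Pi[K]$ that is not monotone. Then one can replace each $v_t=(z_t,k_t)\notin D$ by some $(z_t,j_t)$ with $j_t\in J$ so as to obtain a closed walk in $\Pi[\omega]$.
\end{lemma}

\begin{proof}
We need $j_t=j_{t+1}$ at level steps, $j_t<j_{t+1}$ at ascending steps, and $j_t>j_{t+1}$ at descending steps. Steps into or out of $D$ impose no condition. Identify the positions joined by level steps. The remaining strict inequalities form a disjoint union of paths, or a single cycle whose inequalities do not all point the same way. They therefore contain no directed cycle, and can be satisfied in $J$.
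\end{proof}

\section{Attainability for hereditary classes}

We measure the distance of a digraph from containing $S$ by a number of colors. Bending a chain multiplies this number by at most a constant. The class in Theorem \ref{A} will use its extra relations to record how many times this has happened.

\begin{definition}
Let $S$ be $\rho$-indecomposable and let $G$ be a digraph. An \emph{$S$-tour} in $G$ is a cyclic sequence $(v_t,s_t)_{t\in\ZZ/m}$ such that $(v_t)$ is a closed walk in $G$, and $(s_t)$ is a closed walk in $S$ using every edge of $S$. It is \emph{uniform} for a coloring $c$ of $G\times S$ if $c(v_t,s_t)$ depends only on $s_t$. We call $G$ \emph{$(S,B)$-tame} if some coloring of $G\times S$ with $B$ colors has no uniform $S$-tour.
\end{definition}

We will use the following facts.
\begin{enumerate}
\item[(T1)] Acyclic digraphs are $(S,1)$-tame.
\item[(T2)] Subgraphs and disjoint unions of $(S,B)$-tame digraphs are $(S,B)$-tame. By compactness, $G$ is $(S,B)$-tame if all its finite subgraphs are.
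\item[(T3)] If there is a homomorphism $f:S\to G$, then $G$ is not $(S,B)$-tame for any $B$. Indeed, $S$ has a closed walk $(s_t)$ using every edge, and the tour $(f(s_t),s_t)$ is uniform for every coloring.
\end{enumerate}

\begin{proposition}\label{key}
Let $S$ be $\rho$-indecomposable. There is an integer $L=L(S,\rho)$ such that, for every pattern of digraphs $\Pi$ and every $B$, if $\Pi[\omega]$ is $(S,B)$-tame then $\Pi[\Sc_\rho]$ is $(S,BL)$-tame.
\end{proposition}

\begin{proof}
Take $\varepsilon$ from Lemma \ref{robust}, let $L\geq1/\varepsilon$, and divide $\TT$ into the $L$ arcs $[a/L,(a+1)/L)$. Let $c$ witness that $\Pi[\omega]$ is $(S,B)$-tame. Since $Z\times S$ is finite, there is an infinite $J\subseteq\omega$ such that each $c((z,j),s)$ is independent of $j\in J$. Color $\Pi[\Sc_\rho]\times S$ by
\[
c'((z,\theta),s)=\bigl(c((z,j),s),\lfloor L\theta\rfloor\bigr),\qquad c'(d,s)=\bigl(c(d,s),0\bigr),
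\]
where $j\in J$, $\theta\in[0,1)$ and $d\in D$. Suppose that $(v_t,s_t)$ is a uniform tour for $c'$.

If $(v_t)$ is not monotone, lift it by Lemma \ref{lift}. The lift is an $S$-tour in $\Pi[\omega]$. Its $c$-colors are the first coordinates of the original $c'$-colors, so it is uniform for $c$. This is a contradiction.

So $(v_t)$ is monotone. Write $v_t=(z_t,\theta_t)$, and assume first that there are no descending steps. Then $\delta_t=\delta(\theta_t,\theta_{t+1})$ lies in $[0,1/\rho]$, and $\sum_t\delta_t>0$. By uniformity, the arc containing $\theta_t$ depends only on $s_t$. Let $\alpha(s_t)$ be its left endpoint, and write $\theta_t=\alpha(s_t)+\eta_t$ with $0\leq\eta_t<\varepsilon$. The number
\[
\delta_t+\eta_t-\eta_{t+1}
\]
lies in $[-\varepsilon,1/\rho+\varepsilon]$ and is congruent to $\alpha(s_{t+1})-\alpha(s_t)$. This interval has length less than $1$, so the number depends only on the edge $s_t\to s_{t+1}$. Since the tour uses every edge, we have defined a function $\Delta$ on all edges of $S$ as in Lemma \ref{robust}. Its sum along $(s_t)$ is $\sum_t\delta_t>0$, contradicting that lemma.

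If there are no ascending steps, argue in the same way with $-\theta_t$, $-\alpha$ and $-\eta_t$.
\end{proof}

For $t<\omega$, let $\CC_t$ be the class of digraphs that are $(S,L(S,\rho)^t)$-tame for every $\rho$-indecomposable $S$. These classes increase with $t$ and contain all acyclic digraphs. No $\rho$-indecomposable digraph maps to a member of any $\CC_t$. By Proposition \ref{key},
\begin{equation}\label{step}
\Pi[\omega]\in\CC_t\quad\Longrightarrow\quad\Pi[\Sc_\rho]\in\CC_{t+1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\rho>3$. The language has binary symbols $R,P_1,P_2,\ldots$. We consider finite structures in which the $P_t$ are symmetric, irreflexive and pairwise disjoint, and we say that a pair in $P_t$ has \emph{label} $t$. Such a structure belongs to $\HH$ if the following holds for every $s<\omega$:
\begin{quote}
on every subset containing no pair with label greater than $s$, the digraph given by $R$ is in $\CC_s$.
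\end{quote}
This class is hereditary. Taking $s$ to be at least as large as all the labels, we see that no $\rho$-indecomposable digraph maps to the $R$-digraph of a member of $\HH$.

\emph{Joint embedding.} Let $X,Y\in\HH$ have all labels at most $t$. Form their disjoint union, and give each pair from $X\times Y$ the label $t+1$. If $s\leq t$, a subset with no label greater than $s$ lies inside $X$ or inside $Y$. If $s>t$, the whole $R$-digraph is in $\CC_t\subseteq\CC_s$ by (T2). So the union is in $\HH$.

\emph{The class is $\NSOP_\rho$.} Let $(A_i)_{i<\omega}$ lie in $\HH$, with $A_iA_j\equiv AB$ for $i<j$. Suppose the $p$th entry of $A_i$ equals the $q$th entry of $A_j$ for some $i<j$, and hence for all $i<j$. Then the $q$th entries of $A_1$ and $A_2$ agree, so both coordinates are constant along the sequence. Thus the $A_i$ are disjoint apart from a common part $D$. Since the language is binary, their union is $\Pi[\omega]$ for a pattern $\Pi$.

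Choose $t$ bounding the labels in $AB$. It bounds all the labels in $\Pi[\omega]$, so the $R$-digraph of $\Pi[\omega]$ is in $\CC_t$. Let $F$ be $\Pi[\Sc_\rho]$, with the label $t+1$ added to each pair from distinct non-adjacent sheets. Then $F$ consists of tuples $(A_\theta)$ with $A_\theta A_\psi\equiv AB$ whenever $\theta\to\psi$. We check that $F$ lies in $\HH$.

Let $X\subseteq F$ be finite, with no label greater than $s$. If $s>t$, the $R$-digraph of $X$ is in $\CC_{t+1}\subseteq\CC_s$ by (\ref{step}). If $s\leq t$, the sheets meeting $X$ are pairwise adjacent. As $\rho>3$, the digraph $\Sc_\rho$ has no directed triangles, so these sheets are linearly ordered by $\to$. Hence $X$ embeds into $\Pi[\omega]$, which lies in $\HH$. So again the $R$-digraph of $X$ is in $\CC_s$.

\emph{The class has $\SOP_r$ for $r<\rho$.} Let $AB$ be a single $R$-edge with no label. An infinite linear order without labels lies in $\HH$ by (T1), and is a chain for $AB$. Choose $N,k$ with $r\leq N/k<\rho$. A family as in Definition \ref{hered}(2) would give a homomorphism from $C_{N,k}$ to the $R$-digraph of a member of $\HH$. By Lemma \ref{cycle}, there is none.
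\end{proof}

\begin{remark}
Implication (\ref{step}) also has a consequence for plain digraphs. Start with the acyclic digraphs, and in each round adjoin all $\Pi[C_n]$ for which $\Pi[\omega]$ is already present, together with everything mapping to them. Finitely many rounds never produce an $n$-indecomposable digraph. In particular they never produce $C_{N,k}$ with $N/k<n$. The barrier theorem of \cite{Mapp} allows unlimited iteration but restricts the helix maps. Here the maps are unrestricted, and the number of rounds is finite.
\end{remark}

\section{Attainability with amalgamation}

Fix $\rho>3$, and let $n=\lceil\rho\rceil\geq4$. Let $\KK$ be the class of finite digraphs to which no $C_{N,k}$ with $N/k<\rho$ maps. Members of $\KK$ have no closed walks of length less than $n$. So they are oriented, and their cliques are linearly ordered by $\to$. In this section the words \emph{adjacent}, \emph{clique}, \emph{component} and \emph{path} refer to the underlying undirected graph, unless we say ``directed.''

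\begin{lemma}\label{glue}
Let $G=G_1\cup G_2$, where $C=G_1\cap G_2$ is a clique, possibly empty, and there are no edges between $G_1\setminus C$ and $G_2\setminus C$. If $G_1,G_2\in\KK$, then $G\in\KK$.
\end{lemma}

\begin{proof}
A shortest directed cycle in $G$ has no chord, so it lies in $G_1$ or in $G_2$. Hence $G$ has no closed walks of length less than $n$.

Suppose $f:C_{N,k}\to G$ with $N/k<\rho$, so that $N\leq nk$. There must be $p,q\in\ZZ/N$ with $f(p)\in G_1\setminus C$ and $f(q)\in G_2\setminus C$. Vertices at distance at most $k$ cannot be sent to opposite sides of $C$. So each of the two arcs between $p$ and $q$ contains $k$ consecutive vertices sent into $C$. After a rotation, these two runs are
\[
I=\{0,\ldots,k-1\},\qquad I'=\{b,\ldots,b+k-1\},\qquad k+1\leq b\leq N-k-1.
\]
The differences $y-x$, for $x\in I$ and $y\in I'$, fill the integer interval $[b-k+1,b+k-1]$. Its upper end is at least $2k\geq N-(n-2)k$, and its lower end is at most $N-2k\leq(n-2)k$. Also $N-(n-2)k\leq(n-2)k$, because $n\geq4$. So we can choose $x\in I$ and $y\in I'$ with
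\[
N-(n-2)k\leq y-x\leq(n-2)k.
\]
There are then directed walks of length at most $n-2$ from $x$ to $y$ and from $y$ to $x$. Since $f(x),f(y)\in C$ are equal or adjacent, $G$ has a closed walk of length at most $n-1$, a contradiction.
\end{proof}

Call $A\subseteq G$ \emph{closed} if every induced path with both ends in $A$ lies in $A$. Equivalently, for each component of $G\setminus A$, its neighbors in $A$ form a clique. Cliques are closed, intersections of closed sets are closed, and a closed subset of a closed set is closed. Write $\cl(A)$ for the least closed set containing $A$. This is Duchet's minimal path convexity, and we use his theorem on its Carathéodory number.

\begin{fact}[Duchet \cite{Du}]\label{duchet}
In a finite graph, $\cl(A)=\bigcup_{u,v\in A}\cl(\{u,v\})$.
\end{fact}

Suppose $A$ is closed in both $B_1,B_2\in\KK$. Their free amalgam over $A$ is obtained from $B_1$ by gluing on the components of $B_2\setminus A$, one at a time, along cliques. By Lemma \ref{glue} it is in $\KK$, and $B_1$ and $B_2$ are closed in it. Fraïssé's construction, with closed embeddings as in \cite{KL}, now gives a countable digraph $M$ such that:
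\begin{itemize}
\item $M$ is the union of a chain of finite closed subsets belonging to $\KK$;
\item every member of $\KK$ embeds as a closed subset of $M$;
\item every isomorphism between finite closed subsets of $M$ extends to an automorphism.
\end{itemize}

\begin{proposition}\label{orbit}
Let $p$ be an orbit of $\Aut(M)$ on pairs of finite tuples. Suppose that for every $m$ there are $a_1,\ldots,a_m$ with $(a_i,a_j)\in p$ for all $i<j$. Then $p$ realizes every finite subgraph of $\Sc_\rho$.
\end{proposition}

\begin{proof}
We first put the chain into a normal form, and then bend it.

Fix $(a,b)\in p$ and an enumeration $c$ of $\cl(ab)$. Given a finite chain, choose for each $i<j$ an automorphism taking $(a,b)$ to $(a_i,a_j)$, and let $c_{ij}$ be the image of $c$. It enumerates $\cl(a_ia_j)$. By Fact \ref{duchet}, the union of the $c_{ij}$ over all pairs from any set of at least two indices is closed in $M$.

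Apply Ramsey's theorem to the equalities and edges between entries of $c_{ij}$ and $c_{i'j'}$. Of the finitely many possible homogeneous outcomes, one occurs for arbitrarily long chains. It defines a digraph
\[
U=\bigcup_{i<j\text{ in }\QQ}c_{ij},
\]
on which $\Aut(\QQ,<)$ acts by moving the indices. For finite $I\subseteq\QQ$ with $|I|\geq2$, the set $U(I)=\bigcup_{i<j\text{ in }I}c_{ij}$ is a copy of the corresponding closed subset of $M$. So $U(I)$ is in $\KK$ and is closed in $U$. Moreover $U$ contains tuples $a_i$ such that $c_{ij}$ enumerates the closure of $a_ia_j$ in $U$.

As usual for actions of $\Aut(\QQ,<)$, each $v\in U$ has a least finite \emph{support}, a set of indices whose pointwise stabilizer fixes $v$. Supports here have at most two elements. For finite $I$, let $U_I$ be the set of vertices with support contained in $I$. If a finite $I'\supseteq I$ has at least two points in each interval of $\QQ\setminus I$, then $U_I\subseteq U(I')$. Taking two such sets with $I'\cap I''=I$ gives $U_I=U(I')\cap U(I'')$. So $U_I$ is finite and closed. Put $D=U_\emptyset$ and $X_i=U_{\{i\}}$, and note that $a_i\subseteq X_i$. If $u$ has support $\{i\}$, write $u_h$ for its image under any automorphism of $\QQ$ taking $i$ to $h$.

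\begin{claim}\label{pairs}
For $i<j$, the set $X_i\cup X_j$ is closed in $U$.
\end{claim}

\begin{proof}
Otherwise, there is an induced path with non-adjacent ends $u,v\in X_i\cup X_j$ and with interior outside $X_i\cup X_j$. Since $X_i$ and $X_j$ are closed, we may assume $u\in X_i\setminus D$ and $v\in X_j\setminus D$. The path lies in the closed set $U_{\{i,j\}}$, so its interior vertices have support exactly $\{i,j\}$.

Choose $h<i<j<l$. Moving $(i,j)$ to $(i,l)$, $(h,l)$ and $(h,j)$ gives paths from $u$ to $v_l$, from $u_h$ to $v_l$, and from $u_h$ to $v$. Together they join $u$ to $v$ through vertices whose supports contain $h$ or $l$. These vertices are outside the closed set $U_{\{i,j\}}$. So $u$ and $v$ are adjacent, a contradiction.
\end{proof}

It follows that $c_{ij}\subseteq X_i\cup X_j$. Hence $U=\Pi[\QQ]$, where $\Pi$ is the pattern given by $X_0\cup X_1$ and $Z=X_0\setminus D$. We write $z_i$ for $(z,i)$.

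Join $z,z'\in Z$ if $z_i$ is adjacent to $z'_j$ for some $i,j$, and let $W$ range over the components of the resulting graph on $Z$. Let $W^\circ$ be the set of $z\in W$ such that $z_i$ has a neighbor in some other sheet. Let $D_W$ be the set of vertices of $D$ with a neighbor in $W\times\QQ$.

\begin{claim}\label{clique}
The set $Q_W=D_W\cup(W^\circ\times\QQ)$ is a clique.
\end{claim}

\begin{proof}
If $W^\circ$ is empty, then $W\times\{0\}$ is connected and disjoint from the closed set $D$. So its set $D_W$ of neighbors in $D$ is a clique.

Otherwise, there are $u,v\in W$ with $u_i$ adjacent to $v_j$ for all $i<j$. Let $I\subseteq\QQ$ be finite. The set $\{u,v\}\times(\QQ\setminus I)$ is connected. If $z$ is joined to $z'$, then every $z_i$ with $i\notin I$ has a neighbor in $\{z'\}\times(\QQ\setminus I)$. So $W\times(\QQ\setminus I)$ is connected. It is disjoint from the closed set $U_I$, and every vertex of $D_W\cup(W^\circ\times I)$ has a neighbor in it. Hence $D_W\cup(W^\circ\times I)$ is a clique, and $I$ was arbitrary.
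\end{proof}

Now let $K$ be a finite induced subgraph of $\Sc_\rho$, and put $F=\Pi[K]$.

\begin{claim}\label{inK}
The digraph $F$ belongs to $\KK$.
\end{claim}

\begin{proof}
Let $F_W=D_W\cup(W^\circ\times K)$. We can build $F$ from $D$ as follows. For each $W$, glue on $F_W$ along the clique $D_W$. Then, for each $\theta\in K$, glue on $D_W\cup(W\times\{\theta\})$ along the clique $D_W\cup(W^\circ\times\{\theta\})$. The pieces other than the $F_W$ embed in $U$. By Lemma \ref{glue}, it remains to show that $F_W\in\KK$.

The clique $Q_W$ is linearly ordered by $\to$. Put $d_i=d$ for $d\in D_W$, and for $y\in D_W\cup W^\circ$ let $H(y)$ be the convex hull of $\{y_i:i\in\QQ\}$ in this order. Take distinct $y,z\in D_W\cup W^\circ$. The direction of the edge between $y_i$ and $z_j$ depends only on the order type of $(i,j)$. If $y_i\to z_j$ for all $i\neq j$, then also $y_i\to z_i$, since otherwise $z_i\to y_i\to z_j\to y_j\to z_i$. So there are three possibilities:
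\begin{enumerate}
\item one of $H(y),H(z)$ lies entirely before the other;
\item $y_i\to z_j$ and $z_i\to y_j$ for all $i<j$;
\item $y_i\to z_j$ and $z_i\to y_j$ for all $i>j$.
\end{enumerate}
In cases (2) and (3), we have $y,z\in W^\circ$ and $H(y)=H(z)$. Both sequences are increasing in case (2), and both are decreasing in case (3).

Suppose $f:C_{N,k}\to F_W$ with $N/k<\rho$. The hull $H$ is non-decreasing along the edges of $F_W$, so it is constant on the image of $f$. Thus the image avoids $D_W$, and the coordinates $z$ occurring in it give sequences that are all increasing or all decreasing. If they are increasing, no edge of the image is descending, so the projection of $f$ to $K\subseteq\TT$ is a winding map. If they are decreasing, the negative of that projection is a winding map. By Lemma \ref{cycle}, the projection is constant. So $f$ maps into a single sheet, which embeds in $U$. This is a contradiction.
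\end{proof}

Let $\theta\to\psi$ be an edge of $K$, and put $Y=D\cup(Z\times\{\theta,\psi\})$. Each component of $F\setminus Y$ lies in $W\times K$ for a single $W$. Its neighbors in $Y$ lie in $D_W\cup(W^\circ\times\{\theta,\psi\})$, which is a clique by Claim \ref{clique}. So $Y$ is closed in $F$.

By Claim \ref{inK}, we may regard $F$ as a closed subset of $M$. For $\theta\in K$, let $a_\theta$ be the copy of $a_0$ in $D\cup(Z\times\{\theta\})$. When $\theta\to\psi$, the copy of $c_{01}$ in $Y$ is closed in $Y$, and hence in $M$. It is isomorphic to $\cl(ab)$ by a map taking $(a_\theta,a_\psi)$ to $(a,b)$. This map extends to an automorphism, so $(a_\theta,a_\psi)\in p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Expand $M$ by a predicate for each of the countably many orbits on finite tuples, and let $T$ be the theory of the expansion. Each orbit predicate isolates a type, so the expansion is atomic. Every complete formula is realized in $M$, and so is equivalent to an orbit predicate.

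If a complete formula has an infinite chain in some model of $T$, it has arbitrarily long finite chains in $M$. By Proposition \ref{orbit} and compactness, it realizes $\Sc_\rho$ in some model of $T$. So it is $\NSOP_\rho$.

Edges of $M$ are closed sets, so the edge relation $R$ is a single orbit, and hence a complete formula. Finite linear orders are in $\KK$, so $R$ has an infinite chain in some model of $T$. If $r<\rho$, choose $N,k$ with $r\leq N/k<\rho$. Then $R$ realizes $C_{N,k}$ in no model of $T$, so $R$ has $\SOP_r$.
\end{proof}

\section{Bounds from compactness}

In Section 3, a chain could be bent because all its members were built in a bounded number of rounds. Compactness produces chains whose members lie at increasing depths. Bending one of these gives the digraphs of Theorem \ref{C}.

Let $\ell\geq4$. Define a pattern $\Pi_\ell$ with $D=\{d\}$ and $Z=\{1,\ldots,\ell-1\}$. Each half is the directed cycle
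\[
d\to1\to\cdots\to\ell-1\to d,
\]
and the edges between the sheets are
\[
(\ell-1,0)\to(z,1)\to(1,0)\qquad\text{for all }z\in Z.
\]
Put $\Gamma_\ell=\Pi_\ell[C_\ell]$.

For a digraph $G$, let $C_\ell\langle G\rangle$ consist of copies $G_i$ of $G$, for $i\in\ZZ/\ell$, with all edges from $G_i$ to $G_{i+1}$. Let $X_0$ be a point and $X_{m+1}=C_\ell\langle X_m\rangle$. By induction, $X_m$ has no closed walks of length less than $\ell$.

The part of $\Pi_\ell[\omega]$ on $d$ and the first $m$ sheets maps to $X_m$. Indeed, by induction send $d$ and the sheets $1,\ldots,m-1$ into the $0$th copy of $X_{m-1}$, and send $(z,0)$ into the $z$th copy.

\begin{proof}[Proof of Theorem \ref{C}]
A monotone closed walk in $\Gamma_\ell$ has at least $\ell$ steps. Any other closed walk lifts to $\Pi_\ell[\omega]$ by Lemma \ref{lift}, and so maps to some $X_m$. Hence $\Gamma_\ell$ has no directed cycles of length less than $\ell$.

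Every vertex of $\Gamma_\ell$ lies on one of the cycles
\[
\gamma_i:\quad d\to(1,i)\to\cdots\to(\ell-1,i)\to d,
\]
so $\Gamma_\ell$ is strongly connected. Let $\alpha$ be a winding map for some $\rho>2$. The vertex $u=(\ell-1,i-1)$ has an edge to every vertex of $\gamma_i$. By (\ref{add}), each edge $v\to w$ of $\gamma_i$ satisfies $\delta(v,w)=\delta(u,w)-\delta(u,v)$. These non-negative numbers sum to $0$ around $\gamma_i$, so $\alpha$ is constant on $\gamma_i$. All the $\gamma_i$ pass through $d$, so $\alpha$ is constant. Thus $\Gamma_\ell$ is $\rho$-indecomposable.

Now let $T$ be $\NSOP_n$ with $n\leq\ell$, and let $R$ have an infinite chain. Then $T$ is $\NSOP_\ell$ \cite{She}. This applies also to formulas with parameters, since we may append the parameters to the tuples and require them to be equal. By a \emph{series} of digraphs we mean their disjoint union together with all edges from earlier terms to later terms.

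We claim that if $R$ realizes every finite series of copies of a finite digraph $G$, then it realizes every finite series of copies of $C_\ell\langle G\rangle$. We show by induction on $a$ that, for all $b$, it realizes the series of $a$ copies of $C_\ell\langle G\rangle$ followed by $b$ copies of $G$. The case $a=0$ is the hypothesis.

For the inductive step, fix $b$. By compactness, realize the series of $a$ copies of $C_\ell\langle G\rangle$, then $\omega$ copies of $G$, then $b$ further copies of $G$. Use the first $a$ and the last $b$ terms as parameters. Consider the formula in $x,y$ saying that both tuples realize $G$, that both lie in series between these two groups of parameters, and that all edges go from $x$ to $y$. It has an infinite chain, so it has an $\ell$-cycle. This cycle supplies the next copy of $C_\ell\langle G\rangle$, proving the claim.

Starting from a point, the claim shows that $R$ realizes every $X_m$. By compactness it realizes $\Pi_\ell[\omega]$. The sheets form an infinite chain for the formula, with parameter $d$, that asserts the edges of $\Pi_\ell$. An $\ell$-cycle for this formula realizes $\Gamma_\ell$.
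\end{proof}

So cyclic indecomposability, which suffices for Theorem \ref{A}, cannot separate the levels for first-order theories. There is a second reason for caution. Proposition \ref{key} holds for $\rho=3$, so finitely many rounds of bending along triangles never produce $C_{5,2}$. Yet $\NSOP_3$ theories are $\NSOP_2$ \cite{Ch}, and hence $\NSOP_r$ for every $r>2$ \cite{Mreal}. In such a theory, every formula with an infinite chain does realize $C_{5,2}$. The first case of Mutchnik's question that our results leave open can be put concretely.

\begin{question}
In an $\NSOP_4$ theory, must every formula with an infinite chain realize $C_{7,2}$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ch} A. Chernikov, \emph{$\SOP_2=\SOP_3$}, arXiv:2608.13291.

\bibitem{Du} P. Duchet, \emph{Convex sets in graphs, II. Minimal path convexity}, J. Combin. Theory Ser. B \textbf{44} (1988), 307--316.

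\bibitem{DS} M. Džamonja and S. Shelah, \emph{On $\lhd^*$-maximality}, Ann. Pure Appl. Logic \textbf{125} (2004), 119--158.

\bibitem{KR} I. Kaplan and N. Ramsey, \emph{On Kim-independence}, J. Eur. Math. Soc. \textbf{22} (2020), 1423--1474.

\bibitem{KL} D. W. Kueker and M. C. Laskowski, \emph{On generic structures}, Notre Dame J. Formal Logic \textbf{33} (1992), 175--183.

\bibitem{Mal} M. Malliaris, \emph{Edge distribution and density in the characteristic sequence}, Ann. Pure Appl. Logic \textbf{162} (2010), 1--19.

\bibitem{M2} S. Mutchnik, \emph{On $\NSOP_2$ theories}, arXiv:2206.08512.

\bibitem{Mexp} S. Mutchnik, \emph{On the properties $\SOP_{2^{n+1}+1}$}, arXiv preprint, May 2023.

\bibitem{Mapp} S. Mutchnik, \emph{Approximations of the strict order property}, arXiv:2509.14517.

\bibitem{Mreal} S. Mutchnik, \emph{Some applications of the real strict order property hierarchy}, arXiv:2606.28740.

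\bibitem{She} S. Shelah, \emph{Toward classifying unstable theories}, Ann. Pure Appl. Logic \textbf{80} (1996), 229--255.

\end{thebibliography}

\end{document}
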